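\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Strong Structural Controllability of Consensus Networks:
An Exact Color Change Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider leader-follower networks with Laplacian dynamics in which the
graph is known but the positive edge weights are not. Such a network is
strongly structurally controllable if it is controllable for every choice of
the weights. The available graph-theoretic tests, based on zero forcing or on
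distances, are only sufficient. We give a necessary and sufficient condition,
valid for directed and undirected networks and in the presence of antagonistic
edges. It is a color change rule in which a set of vertices forces another
set. There are networks on $n$ vertices for which it certifies three leaders,
whereas zero forcing needs at least $n/3$. We also determine the complexity of
the problem. It is coNP-complete, but can be solved in time $O(m4^mn^3)$ when
there are $m$ leaders. For directed networks, minimum leader selection is
$\Sigma_2^p$-complete, and the least dimension of the controllable subspace is
hard to approximate within a factor $n^{1-\varepsilon}$.
\end{abstract}

\section{Introduction}

Diffusive coupling is one of the most common forms of interaction in networked
systems. In a consensus network, every agent moves its state towards a weighted
average of the states of its neighbors. Models of this kind describe vehicle
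formations, sensor networks and opinion dynamics. With antagonistic edges, they
also describe groups whose members distrust each other \cite{Altafini}.

A basic question about such a network is whether it can be steered to any state
by acting on a few agents only. These agents are called leaders. For agents
with a scalar state, the question concerns the system
\[
\dot x=-Lx+Bu,
\]
where $L$ is a weighted Laplacian of the network graph and $B$ selects the
leaders. For known weights, controllability of this system has been studied
since \cite{Tanner}, see also \cite{Rahmani,Egerstedt}. In practice the graph
is often known much better than the weights. One then asks for leaders that
achieve controllability for \emph{all} weights. This is a form of strong
structural controllability \cite{Mayeda}.

The literature on this question can be grouped according to how much
information on the system matrix is used. A first group of papers uses only the
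positions of the nonzero entries. In that setting the answer is known: the
leaders must form a zero forcing set \cite{AIM,MZC,TD}. Versions in which a
set of vertices forces another set were developed for known weights in
\cite{MHM18}, and for weights subject to equality constraints in \cite{Jia}.
The rule of \cite{Jia} asks that a pattern matrix associated with the two sets
be nonsingular for all admissible values of its entries.

A second group of papers also uses the signs of the entries. Sign
controllability was introduced in \cite{JMO}. Characterizations for particular
classes of sign patterns, with conditions that are NP-hard to check, appear in
\cite{Tsatsomeros,Hartung}. They rest on the theory of $L$-matrices
\cite{KLM,BS}. Sufficient graph-theoretic conditions were derived in
\cite{MHM19} from the signed zero forcing game of \cite{GB}. In this line of
work the diagonal entries are not tied to the edge weights, so a
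counterexample to sign controllability need not be a Laplacian.

A third group of papers studies Laplacians themselves. Lower bounds on the
dimension of the controllable subspace in terms of distances were given in
\cite{ZCC,YAE,Qu}, and were combined with zero forcing in \cite{YSAK}. It is
shown in \cite{YSAK} that the distance bound certifies full controllability
only if the leaders form a zero forcing set. The dedicated node condition used
in \cite{Park22,Park24} for special families of graphs is also a form of zero
forcing. To the best of our knowledge, no necessary and sufficient condition is
known for consensus networks on general graphs, and the complexity of the
problem has not been determined.

This paper settles both questions. Our main contributions are the following.
\begin{enumerate}
\item We define a color change rule for signed graphs, and show that its
derived set is unique.
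\item We prove that a consensus network is controllable for all weights if and
only if the rule colors every vertex. The main step is the construction of a
Laplacian with an uncontrollable mode from a purely combinatorial obstruction.
\item We show that the test is coNP-complete, even for undirected bipartite
graphs of maximum degree three, and that it is fixed-parameter tractable in the
number of leaders.
\item For directed networks, we show that minimum leader selection is
$\Sigma_2^p$-complete. We also show that, unless $\mathrm P=\mathrm{NP}$, every
efficiently computable lower bound on the dimension of the controllable
subspace is sometimes too small by a factor $n^{1-\varepsilon}$.
\end{enumerate}

Section~\ref{s:prel} collects preliminaries, and Section~\ref{s:problem} states
the problem. Section~\ref{s:main} introduces the color change rule and proves
the characterization. Section~\ref{s:complexity} deals with complexity, and
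Section~\ref{s:conclusion} concludes. A construction needed in two of the
reductions is given in the Appendix.

\section{Preliminaries}\label{s:prel}

We write $e_i$ for the $i$th standard basis vector of $\mathbb R^n$ and
$\mathbf 1$ for the vector of ones. For a real vector $z$, the set of indices
of its nonzero entries is $\supp(z)$, and $\sign(z)$ is the vector of the signs
of its entries.

\subsection{Signed Graphs and Laplacians}

A \emph{signed graph} $\G=(V,E,s)$ consists of a vertex set $V=\{1,\dots,n\}$,
a set $E\subseteq V\times V$ of directed edges without self-loops, and a sign
$s_{ji}\in\{-1,1\}$ for each edge $(j,i)$. The edge $(j,i)$ means that agent
$j$ influences agent $i$. We denote the set of out-neighbors of $j$ by $N(j)$,
and put $N(X)=\bigcup_{j\in X}N(j)$. The graph is \emph{unsigned} if all signs
equal $1$.

We consider two kinds of network. In a \emph{directed network}, every
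assignment of weights $w_{ji}>0$ to the edges is \emph{admissible}. In an
\emph{undirected network}, the reverse of every edge is an edge with the same
sign, and admissible weights must in addition satisfy $w_{ij}=w_{ji}$. In both
cases the \emph{Laplacian} $L_w$ is given by
\[
(L_wx)_i=\sum_{j:(j,i)\in E}w_{ji}\,(x_i-s_{ji}x_j).
\]
For an unsigned graph this is the usual weighted Laplacian, and
$L_w\mathbf 1=0$. For a signed graph it is the Laplacian of \cite{Altafini}.

The \emph{sign class} $\mathcal Q_s(\G)$ consists of the real matrices $A$ such
that, for $i\ne j$, $\sign(A_{ij})=s_{ji}$ if $(j,i)\in E$ and $A_{ij}=0$
otherwise. The diagonal of $A$ is arbitrary, and $A$ need not be symmetric.
Note that $-L_w\in\mathcal Q_s(\G)$.

\subsection{Controllable Subspaces}

For a matrix $A$ and a set $C\subseteq V$, let $\RR(A,C)$ be the smallest
$A$-invariant subspace that contains $e_i$ for all $i\in C$. This is the
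controllable subspace of $\dot x=Ax+Bu$, where the columns of $B$ are these
vectors $e_i$. The system is controllable if and only if
$\RR(A,C)=\mathbb R^n$. We will use three elementary facts.
\begin{enumerate}
\item[(F1)] The subspace $\RR(A,C)^\perp$ is $A^T$-invariant, and its elements
vanish on $C$.
\item[(F2)] A real eigenvector of $A^T$ that vanishes on $C$ lies in
$\RR(A,C)^\perp$.
\item[(F3)] If $A\in\mathcal Q_s(\G)$ and no directed path leads from $C$ to
the vertex $i$, then $e_i\in\RR(A,C)^\perp$.
\end{enumerate}

\subsection{Zero Forcing}

Color the vertices in $C$ black and the others white. In \emph{ordinary zero
forcing} \cite{AIM}, a black vertex with exactly one white out-neighbor turns
that neighbor black. The set $C$ is a \emph{zero forcing set} if all vertices
eventually become black. A \emph{fort} is a nonempty set $F$ such that no
vertex outside $F$ has exactly one out-neighbor in $F$. A set is a zero forcing
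set if and only if it meets every fort, see \cite{BFH}.

\begin{prp}[\cite{MZC}]\label{p:zf}
If $C$ is a zero forcing set, then $\RR(A,C)=\mathbb R^n$ for all
$A\in\mathcal Q_s(\G)$.
\end{prp}

\section{Problem Formulation}\label{s:problem}

Fix a network on $\G$ and a leader set $V_L\subseteq V$, and put $m=|V_L|$.
Following \cite{YSAK}, the \emph{dimension of the strongly structurally
controllable subspace} is
\[
\gamma(\G,V_L)=\min_w\ \dim\RR(-L_w,V_L),
\]
where $w$ ranges over the admissible weights.

\begin{defn}
The network is \emph{strongly structurally controllable} from $V_L$ if
$\gamma(\G,V_L)=n$. In that case we say for short that $(\G;V_L)$ is
\emph{controllable}.
\end{defn}

By Proposition~\ref{p:zf}, it suffices that $V_L$ be a zero forcing set. This
condition is not necessary.

\begin{ex}\label{ex:hexagon}
Take the unsigned undirected cycle with vertices $1,\dots,6$, and let
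$V_L=\{1,3,5\}$. Every leader has two white neighbors, so ordinary zero forcing
cannot start. Now fix any weights and let $z\in\RR(-L_w,V_L)^\perp$. By (F1),
both $z$ and $L_w^Tz$ vanish at the leaders. At vertex $3$ this gives
$w_{32}z_2+w_{34}z_4=0$, and therefore $\sign(z_2)=-\sign(z_4)$. In the same
way, $\sign(z_4)=-\sign(z_6)$ and $\sign(z_6)=-\sign(z_2)$. Hence $z=0$, and
$(\G;V_L)$ is controllable.
\end{ex}

Our aim is to characterize the controllable pairs $(\G;V_L)$ in graph-theoretic
terms, and to determine how hard it is to recognize them. Sign arguments such
as the one above are clearly sound. It is less clear that they suffice. If such
an argument fails, we must still produce an uncontrollable system whose diagonal
is dictated by its edge weights and, in the undirected case, whose weights are
symmetric.

\section{Forcing Sets for Signed Graphs}\label{s:main}

We first describe the combinatorial obstruction to controllability. We then
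introduce a color change rule that detects it, and finally show that every
obstruction is realized by a Laplacian.

\subsection{Signed Forts and Determining Pairs}

A \emph{signing} is a vector $\tau\in\{-1,0,1\}^V$. A vertex $j$ is
\emph{neutral} for $\tau$ if the numbers $s_{ji}\tau_i$, $i\in N(j)$, are all
zero, or include both $1$ and $-1$.

\begin{defn}
A \emph{signed fort} is a nonzero signing $\tau$ for which every vertex $j$
with $\tau_j=0$ is neutral.
\end{defn}

The support of a signed fort is a fort. Conversely, a fort need not carry a
signed fort. The fort $\{2,4,6\}$ in Example~\ref{ex:hexagon} does not.

\begin{defn}
Let $X$ and $Y$ be disjoint sets of vertices, with $Y\neq\emptyset$. The pair
$(X,Y)$ is \emph{determining} if no nonzero signing with support in $Y$ makes
every vertex of $X$ neutral.
\end{defn}

The next lemma is the easy half of the classical criterion for $L$-matrices
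\cite{KLM}.

\begin{lem}\label{l:rank}
Let $(X,Y)$ be determining. Let $M$ be a real matrix with rows indexed by $X$
and columns indexed by $Y$, such that $\sign(M_{ji})=s_{ji}$ if $(j,i)\in E$
and $M_{ji}=0$ otherwise. Then $M$ has full column rank. In particular,
$|X|\ge|Y|$.
\end{lem}
\begin{IEEEproof}
Suppose that $Mv=0$. In each row, the terms $M_{ji}v_i$ are all zero or occur
with both signs. Thus $\sign(v)$, extended by zero, makes every vertex of $X$
neutral. It follows that $v=0$.
\end{IEEEproof}

\begin{remark}
If $|X|=|Y|$, then $(X,Y)$ is determining if and only if its sign pattern is
sign-nonsingular. This means that the bipartite graph between $X$ and $Y$ has a
perfect matching, and that all perfect matchings contribute to the determinant
with the same sign \cite{BS}. This special case can be tested in polynomial
time \cite{RST}.
\end{remark}

\subsection{The Color Change Rule}

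Let $C$ be the current set of black vertices. We use the following rule:
\begin{quote}
if $X\subseteq C$, $Y=N(X)\setminus C$, and $(X,Y)$ is determining, then all
vertices of $Y$ become black.
\end{quote}
We write $X\to Y$ and call this a \emph{force}. The rule has the same format as
the one in \cite{Jia}, with a different condition on the pair $(X,Y)$. The
ordinary rule is the case $|X|=|Y|=1$. A \emph{derived set} of $C$ is a set of
black vertices reached from $C$ by forces, after which no further force is
possible.

Let $T(C)$ be the set of signings that vanish on $C$ and make every vertex of
$C$ neutral. Define
\begin{align*}
Y(C)&=\{i\in V\setminus C\mid \tau_i=0\text{ for all }\tau\in T(C)\},\\
X(C)&=\{j\in C\mid \emptyset\ne N(j)\setminus C\subseteq Y(C)\}.
\end{align*}
The proof of the following lemma uses composition of sign vectors, a standard
tool in the theory of $L$-matrices and oriented matroids.

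\begin{lem}\label{l:step}
Let $C\subseteq V$.
\begin{enumerate}
\item Some signing in $T(C)$ has support $V\setminus(C\cup Y(C))$.
\item If $Y(C)\ne\emptyset$, then $X(C)\to Y(C)$ is a force.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For signings $\tau$ and $\tau'$, let $\tau\circ\tau'$ agree with $\tau$ on
$\supp(\tau)$ and with $\tau'$ elsewhere. Suppose that $j$ is neutral for
$\tau$. If $N(j)$ meets $\supp(\tau)$, then both signs occur at $j$, and $j$ is
neutral for $\tau\circ\tau'$ whatever $\tau'$ is. Otherwise $\tau\circ\tau'$
agrees with $\tau'$ on $N(j)$. Hence $T(C)$ is closed under composition.
Composing all its elements gives a signing $\tau^*$ as required in the first
statement.

For the second statement, let $\tau'$ have support in $Y(C)$ and make every
vertex of $X(C)$ neutral. We claim that $\tau^*\circ\tau'\in T(C)$. Take
$j\in C$. If $N(j)$ meets $\supp(\tau^*)$, then $j$ remains neutral, as just
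observed. If not, then $N(j)\setminus C\subseteq Y(C)$. In that case either
$j\in X(C)$ or $j$ has no white out-neighbor. So $j$ is neutral for $\tau'$,
and hence for $\tau^*\circ\tau'$. This proves the claim.

By the definition of $Y(C)$, the signing $\tau^*\circ\tau'$ vanishes on $Y(C)$.
There it equals $\tau'$, so $\tau'=0$. Thus $(X(C),Y(C))$ is determining.
Applying this to signings supported on a single vertex, we see that every
vertex of $Y(C)$ has an in-neighbor in $X(C)$. Therefore
$N(X(C))\setminus C=Y(C)$.
\end{IEEEproof}

\begin{thm}\label{t:derived}
Every set $C\subseteq V$ has a unique derived set $\D(C)$. A signed fort that
vanishes on $C$ also vanishes on $\D(C)$. If $\D(C)\neq V$, then
$V\setminus\D(C)$ is the support of a signed fort.
\end{thm}
\begin{IEEEproof}
Let $\tau$ be a signed fort that vanishes on the current black set, and let
$X\to Y$ be a force. The vertices of $X$ are neutral for $\tau$, and all their
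white out-neighbors lie in $Y$. They are therefore neutral for the restriction
of $\tau$ to $Y$, so this restriction is zero. By induction, a signed fort that
vanishes on $C$ vanishes on every derived set of $C$.

Now let $D\ne V$ be a derived set. No force is possible at $D$, so
$Y(D)=\emptyset$ by Lemma~\ref{l:step}. The same lemma gives a signing in
$T(D)$ with support $V\setminus D$, and this is a signed fort. It vanishes on
$C$, hence on any other derived set $D'$. So $D'\subseteq D$. This inclusion is
trivial if $D=V$, and uniqueness follows by symmetry.
\end{IEEEproof}

We call $C$ a \emph{sign forcing set} if $\D(C)=V$.

\subsection{Sign Forcing Sets and Controllability}

We first show that forces do not change the controllable subspace.

\begin{lem}\label{l:sound}
For all $A\in\mathcal Q_s(\G)$, we have $\RR(A,V_L)=\RR(A,\D(V_L))$.
\end{lem}
\begin{IEEEproof}
Put $Z=\RR(A,V_L)^\perp$. Assume that all elements of $Z$ vanish on the black
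set $C$. By (F1), this holds for $C=V_L$. Let $X\to Y$ be a force and let
$z\in Z$. Since $A^Tz\in Z$, we have
\[
0=(A^Tz)_j=\sum_{i\in Y}A_{ij}z_i\qquad\text{for all }j\in X.
\]
By Lemma~\ref{l:rank}, $z$ vanishes on $Y$. By induction, all elements of $Z$
vanish on $\D(V_L)$. Thus $e_i\in\RR(A,V_L)$ for all $i\in\D(V_L)$, which gives
the result.
\end{IEEEproof}

The converse rests on the following construction. It treats the eigenvalue
equation as a conservation law, in which each vertex of the fort produces a
flow that is routed along a tree to the boundary of the fort.

\begin{lem}\label{l:realize}
Let $\tau$ be a signed fort with support $F$, and suppose that every vertex of
$F$ can be reached from $C=V\setminus F$. Then there exist admissible weights
$w$ and a real vector $z$ such that
\[
L_w^Tz=z,\qquad \supp(z)=F.
\]
Moreover, $\sign(z_i)=\tau_i$ for every $i\in F\cap N(C)$.
\end{lem}
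\begin{IEEEproof}
We proceed in four steps.

\emph{Step 1: a forest.} Call the vertices of $F\cap N(C)$ \emph{roots}. For
every other $i\in F$, let $p(i)\in F$ be the predecessor of $i$ on a shortest
path from $C$ to $i$. The edges $(p(i),i)$ form a forest on $F$, with one root
in each tree. We call them \emph{tree edges}. In an undirected network, their
reverses are called tree edges as well. Let $F_i$ consist of $i$ and its
descendants. Define signs on $F$ by $\sigma_i=\tau_i$ if $i$ is a root, and
recursively by $\sigma_i=s_{p(i)i}\,\sigma_{p(i)}$ otherwise. Then
$s_{ki}\sigma_k\sigma_i=1$ for every tree edge $(k,i)$.

\emph{Step 2: flows on the boundary.} Every $j\in C$ is neutral for $\tau$, and
its out-neighbors in $F$ are roots. We can therefore choose numbers $f_{ji}>0$
on the edges from $C$ to $F$ such that
\begin{equation}\label{e:boundary}
\sum_{i\in N(j)\cap F}s_{ji}\sigma_if_{ji}=0\qquad\text{for all }j\in C.
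\end{equation}
For $i\in F$, let $b_i$ be the sum of the numbers $f_{ji}$ over the edges from
$C$ to $i$. Then $b_i>0$ for roots, and $b_i=0$ otherwise.

Choose a positive vector $v\in\mathbb R^F$ that increases strictly from parent
to child. After scaling $v$ on each tree, we may assume that
$\sum_{k\in F_i}v_k=b_i$ for every root $i$. Put $q_i=0$ for roots and
$q_i=\sum_{k\in F_i}v_k>0$ otherwise. Then
\begin{equation}\label{e:conserve}
b_j+q_j-\sum_{i:\,p(i)=j}q_i=v_j\qquad\text{for all }j\in F.
\end{equation}

\emph{Step 3: the vector and the weights.} Define a linear map $K$ on
$\mathbb R^F$ by
\[
Ky=\sum_{(k,i)}y_i\,(e_i-s_{ki}\sigma_k\sigma_i\,e_k),
\]
where the sum ranges over the edges inside $F$ that are not tree edges. For
small $\varepsilon>0$, the vector $y=(I-\varepsilon K)^{-1}v$ is close to $v$.
Fix $\varepsilon$ so small that $y$ is positive and increases strictly from
parent to child. Put $z_i=\sigma_iy_i$ on $F$ and $z_j=0$ on $C$.

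An edge $(j,i)$ from $C$ to $F$ receives the weight $f_{ji}/y_i$. The tree edge
$(p(i),i)$ receives the weight
\[
\frac{q_i}{y_i}\ \ \text{(directed case)},\qquad
\frac{q_i}{y_i-y_{p(i)}}\ \ \text{(undirected case)}.
\]
In the undirected case, the reverses of all these edges receive the same
weights. The other edges inside $F$ receive the weight $\varepsilon$, and all
remaining edges receive the weight $1$. These weights are admissible.

\emph{Step 4: verification.} We have
\begin{equation}\label{e:adjoint}
(L_w^Tz)_j=z_j\sum_{k:(k,j)\in E}w_{kj}-\sum_{i\in N(j)}s_{ji}w_{ji}z_i .
\end{equation}
For $j\in C$, this is zero by \eqref{e:boundary}. For $j\in F$, multiply
\eqref{e:adjoint} by $\sigma_j$ and collect the contributions of the edges.

The edges from $C$ to $j$ contribute $b_j$, and the edges from $j$ to $C$
contribute nothing. The edges inside $F$ that are not tree edges contribute
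$\varepsilon(Ky)_j$. In the directed case, the tree edge $(p(i),i)$ contributes
$w_{p(i)i}\,y_i=q_i$ at $i$, and $-q_i$ at $p(i)$. In the undirected case, this
edge and its reverse together contribute $w_{p(i)i}(y_i-y_{p(i)})=q_i$ at $i$,
and $-q_i$ at $p(i)$. In both cases \eqref{e:conserve} gives
\[
\sigma_j(L_w^Tz)_j=v_j+\varepsilon(Ky)_j=y_j .
\]
Hence $L_w^Tz=z$. The remaining statements hold by construction.
\end{IEEEproof}

We can now state the main result.

\begin{thm}\label{t:main}
For a directed or undirected network on a signed graph $\G$ with leader set
$V_L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(\G;V_L)$ is controllable.
\item[(b)] $V_L$ is a sign forcing set.
\item[(c)] No signed fort vanishes on $V_L$.
\item[(d)] $\RR(A,V_L)=\mathbb R^n$ for all $A\in\mathcal Q_s(\G)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Statements (b) and (c) are equivalent by Theorem~\ref{t:derived}. By
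Lemma~\ref{l:sound}, (b) implies (d), and (d) clearly implies (a).

It remains to show that (a) implies (c). Assume (a). By (F3), every vertex can
be reached from $V_L$. If a signed fort vanished on $V_L$, then
Lemma~\ref{l:realize} would give admissible weights and an eigenvector of
$L_w^T$ that vanishes on $V_L$. By (F2), this contradicts (a).
\end{IEEEproof}

Thus neither the relation between the diagonal and the weights nor the symmetry
of the weights affects the answer. Even when the network is not controllable,
the derived set identifies exactly the agents whose coordinate direction is
controllable for all weights.

\begin{col}\label{c:nodes}
Suppose that every vertex can be reached from $V_L$. Then
$e_i\in\RR(-L_w,V_L)$ for all admissible $w$ if and only if $i\in\D(V_L)$.
\end{col}
\begin{IEEEproof}
Sufficiency is Lemma~\ref{l:sound}. If $i\notin\D(V_L)$, apply
Lemma~\ref{l:realize} to a signed fort with support $V\setminus\D(V_L)$. The
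resulting vector $z$ is orthogonal to $\RR(-L_w,V_L)$ and has $z_i\ne0$.
\end{IEEEproof}

\begin{remark}
Call a family of sets \emph{two-colorable} if their elements can be given two
colors so that each set contains both. For unsigned graphs, condition (c) says
the following: for no $C$ with $V_L\subseteq C\ne V$ is the family of nonempty
sets $N(j)\setminus C$, $j\in C$, two-colorable. The link between
two-colorability and sign-nonsingularity goes back to \cite{Seymour}.
\end{remark}

To conclude this section, we show that the gap between
Theorem~\ref{t:main} and the earlier tests can be linear in $n$.

\begin{ex}\label{ex:layers}
Let $\Delta\subseteq\mathbb Z_k$, and consider the unsigned undirected graph
with layers $V_t=\{t\}\times\mathbb Z_k$, $t=0,\dots,r$. The vertex $(t,a)$ is
adjacent to $(t+1,a+d)$ for each $d\in\Delta$. Every vertex has either $0$ or
$|\Delta|$ neighbors in a given layer. If $|\Delta|\geq2$, every layer is
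therefore a fort, and every zero forcing set has at least $n/k$ vertices. By
\cite{YSAK}, the distance bound and the combined bound cannot certify fewer
leaders.

First take $k=3$ and $\Delta=\{0,1\}$. The argument of
Example~\ref{ex:hexagon} shows that $(V_t,V_{t+1})$ is determining. So
$V_0\to V_1\to\dots\to V_r$, and three leaders suffice instead of $n/3$.

Next take $k=7$ and $\Delta=\{0,1,3\}$. The neighborhoods of the vertices of
$V_t$ in $V_{t+1}$ are the lines of the Fano plane. Suppose that a nonzero
signing of the points makes every line neutral. No line contains exactly two
zeros, so the zero set is a line, a point, or empty.
\begin{itemize}
\item If it is a line, the other four points have pairwise opposite signs,
which is impossible.
\item If it is a point, the other points form three pairs with opposite signs.
The four lines that avoid the zero then carry the signs $(\alpha,\beta,\eta)$,
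$(\alpha,-\beta,-\eta)$, $(-\alpha,\beta,-\eta)$ and $(-\alpha,-\beta,\eta)$.
One of these triples is constant.
\item If it is empty, the Fano plane is two-colorable, which is well known to
be false.
\end{itemize}
So $(V_t,V_{t+1})$ is determining, and seven leaders suffice. Here the signed
game of \cite{GB,MHM19}, played with an unrestricted diagonal, also needs at
least $n/7$ leaders. Indeed, a layer without leaders never holds more than one
marked vertex in that game, so none of its vertices becomes black.
\end{ex}

\section{Computational Complexity}\label{s:complexity}

We now ask how efficiently the condition of Theorem~\ref{t:main} can be checked
and used. The difficulty turns out to be governed by the number of leaders.

\subsection{Testing a Leader Set}

\begin{thm}\label{t:fpt}
For $m\geq1$ leaders, the derived set $\D(V_L)$ can be computed in time
$O(m4^mn^3)$. In particular, controllability of $(\G;V_L)$ can be decided
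within this time.
\end{thm}
\begin{IEEEproof}
Starting from $C=V_L$, we apply the force $X(C)\to Y(C)$ of Lemma~\ref{l:step}
until $Y(C)$ is empty. At that point $V\setminus C$ is empty or is the support
of a signed fort, so $C=\D(V_L)$ by Theorem~\ref{t:derived}.

Call a black vertex \emph{active} if it has a white out-neighbor. Initially
there are at most $m$ active vertices. The vertices of $X(C)$ are active before
the force and inactive after it, and only vertices of $Y(C)$ can become active.
By Lemma~\ref{l:rank}, $|Y(C)|\le|X(C)|$. So there are never more than $m$
active vertices.

A white vertex $i$ lies outside $Y(C)$ if and only if some signing that
vanishes on $C$ and has $\tau_i=1$ makes all active vertices neutral. We decide
this by dynamic programming, assigning values to the white vertices one at a
time. A state records, for each active vertex $j$, which of the signs $1$ and
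$-1$ have occurred so far among the numbers $s_{jk}\tau_k$. A final state is
accepting if each active vertex has seen both signs or neither. There are at
most $4^m$ states, so this takes time $O(m4^mn)$. We need at most $n$ such
computations per force, and there are at most $n$ forces.
\end{IEEEproof}

\begin{remark}
The bound on the number of active vertices also applies to ordinary forces.
Moreover, two sets with at least two elements each are always two-colorable.
Hence, for unsigned graphs with $m\le2$, controllability is equivalent to
ordinary zero forcing. By Example~\ref{ex:hexagon}, this fails for $m=3$.
\end{remark}

For the hardness results we use \textsc{Set Splitting}, the problem of deciding
whether a family of sets is two-colorable. It is NP-complete for sets with at
most three elements \cite[Problem SP4]{GJ}. The following lemma is a
bounded-degree, unsigned version of the hardness of recognizing $L$-matrices
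\cite{KLM}.

\begin{lem}\label{l:gadget}
Given a nonempty family $\mathcal H$ of sets with two or three elements, one
can construct in polynomial time a connected unsigned bipartite graph with
parts $X$ and $Y$ and maximum degree three, with the following properties.
\begin{enumerate}
\item If $\mathcal H$ is two-colorable, then some signing with support $Y$
makes every vertex of $X$ neutral.
\item Otherwise, $(X,Y)$ is determining.
\end{enumerate}
\end{lem}

We prove this lemma in the Appendix.

\begin{thm}\label{t:conp}
Deciding whether $(\G;V_L)$ is controllable is coNP-complete. This remains true
for unsigned undirected networks on connected bipartite graphs of maximum
degree three.
\end{thm}
\begin{IEEEproof}
By Theorem~\ref{t:main}, a signed fort that vanishes on $V_L$ is a certificate
of uncontrollability. So the problem is in coNP. For hardness, take the graph
of Lemma~\ref{l:gadget} with $V_L=X$. In the first case of the lemma, there is
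a signed fort that vanishes on $X$. In the second case, $X\to Y$. Thus the
network is controllable if and only if $\mathcal H$ is not two-colorable.
\end{IEEEproof}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no color change rule with
polynomially many efficiently verifiable steps can characterize
controllability.

\subsection{The Dimension of the Controllable Subspace}

Theorem~\ref{t:conp} implies that computing $\gamma(\G,V_L)$ is NP-hard. For
directed networks, even a crude estimate is hard to obtain.

\begin{thm}\label{t:approx}
Let $\varepsilon>0$. For unsigned directed networks, it is coNP-hard to
distinguish between $\gamma(\G,V_L)=n$ and $\gamma(\G,V_L)\le n^\varepsilon$.
\end{thm}
\begin{IEEEproof}
Take the graph of Lemma~\ref{l:gadget}, direct its edges from $X$ to $Y$, and
put $V_L=X$. Fix $i_0\in Y$, and let $k=|X|+|Y|+1$ and
$r=k^{\lceil1/\varepsilon\rceil}$. Add vertices $a,b,h_1,\dots,h_r$ and the
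following edges:
\begin{itemize}
\item $(i,b)$ for all $i\in Y$, and $(i,a)$ for all $i\in Y\setminus\{i_0\}$;
\item the edges of the directed path $a,h_1,\dots,h_r$;
\item $(b,h_t)$ for $t=1,\dots,r$.
\end{itemize}

Suppose that $\mathcal H$ is not two-colorable. Then $X\to Y$. Next, $i_0$
forces $b$, any other vertex of $Y$ forces $a$, and the path is forced one
vertex at a time. Hence $\gamma(\G,V_L)=n$.

Suppose that $\mathcal H$ is two-colorable. The graph on $X\cup Y$ has a signed
fort with support $Y$, and after a global change of sign it is positive at
$i_0$. Lemma~\ref{l:realize} gives weights on this graph and a left eigenvector
$z$ of its Laplacian with eigenvalue $1$, support $Y$, and $z_{i_0}>0$. Since
the Laplacian annihilates $\mathbf 1$, we have $\sum_iz_i=0$. No edge leads
from a new vertex to $X\cup Y$. So $z$, extended by zero, satisfies $L_w^Tz=z$
for all weights on the new edges.

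Choose $\kappa>\max_i|z_i|$, and put
\[
w_{i_0b}=z_{i_0},\qquad w_{ia}=\kappa,\quad w_{ib}=\kappa+z_i\quad(i\ne i_0).
\]
Give weight $1$ to the edges of the path and to $(b,h_1)$, and weight $2$ to
$(b,h_t)$ for $t\ge2$. Consider the subspace
\[
W=\{x\mid z^Tx=0,\ x_a=x_b,\ x_{h_1}=\dots=x_{h_r}\}.
\]
For $x\in W$, we have $z^TL_wx=z^Tx=0$, and
\begin{align*}
(L_wx)_b-(L_wx)_a&=\sum_{i\in Y}z_i(x_b-x_i)=0,\\
(L_wx)_{h_t}&=2(x_{h_1}-x_b)\qquad(t=1,\dots,r).
\end{align*}
So $W$ is $L_w$-invariant. It contains $e_j$ for all $j\in X$ and has dimension
$k$. Therefore $\gamma(\G,V_L)\le k\le n^\varepsilon$.
\end{IEEEproof}

\subsection{Leader Selection}

Finally, we consider the problem of deciding, for a given network and a given
integer $m$, whether at most $m$ leaders can make the network controllable. For
ordinary zero forcing this problem is in NP. For the exact condition it lies
one level higher in the polynomial hierarchy.

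\begin{thm}\label{t:select}
Leader selection is $\Sigma_2^p$-complete, even for unsigned directed networks.
\end{thm}
\begin{IEEEproof}
Membership in $\Sigma_2^p$ follows from Theorem~\ref{t:conp}. For hardness, let
$\varphi(\alpha,\beta)$ be a Boolean formula in conjunctive normal form, where
$\alpha=(\alpha_1,\dots,\alpha_p)$. It is $\Sigma_2^p$-complete to decide
whether some assignment of $\alpha$ makes $\varphi$ unsatisfiable in $\beta$
\cite{Stockmeyer}.

Let $Y$ consist of one vertex for each literal and a reference vertex $o$. Join
the vertices of $Y$ in a directed cycle. Then add the following vertices:
\begin{itemize}
\item for each variable, a vertex whose out-neighbors are its two literals;
\item for each clause, a vertex whose out-neighbors are $o$ and the literals of
the clause;
\item for each $i\le p$, four vertices $c_i^+,c_i^-,d_i,\ell_i$ with
\begin{align*}
N(c_i^+)&=\{\alpha_i,o\},& N(c_i^-)&=\{\bar\alpha_i,o\},\\
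N(d_i)&=\{c_i^+,c_i^-\},& N(\ell_i)&=\{d_i,o\}.
\end{align*}
\end{itemize}
Let $S$ consist of the variable vertices, the clause vertices and the vertices
$\ell_i$, and put $m=|S|+p$.

A vertex of $S$ has no in-neighbor, so it is the support of a signed fort. The
signing with value $1$ at $c_i^+$, value $-1$ at $c_i^-$ and zero elsewhere is
also a signed fort. Hence a set of at most $m$ leaders that achieves
controllability consists of $S$ and exactly one of $c_i^+$ and $c_i^-$ for each
$i$. Such sets $V_L$ correspond to assignments of $\alpha$, where choosing
$c_i^+$ makes $\alpha_i$ true. Fix one of them.

Given a signing that is nonzero throughout $Y$, call a literal true if its sign
differs from that of $o$. The variable vertices, the clause vertices and the
chosen vertices $c_i^\pm$ are all neutral exactly when this defines a
satisfying assignment of $\varphi$ that extends the chosen one.

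If such an assignment exists, sign $Y$ accordingly. Give each $d_i$ the sign
opposite to that of $o$, and each vertex $c_i^\pm$ outside $V_L$ the sign $1$.
This is a signed fort with zero set $V_L$.

If no such assignment exists, suppose that a signed fort $\tau$ vanishes on
$V_L$. Then $\tau$ has a zero in $Y$. Each vertex of $Y$ has a single
out-neighbor, so this zero propagates around the cycle and $\tau$ vanishes on
$Y$. Neutrality of $\ell_i$ gives $\tau_{d_i}=0$. Neutrality of $d_i$ then
shows that $\tau$ vanishes at both $c_i^+$ and $c_i^-$. So $\tau=0$, a
contradiction.

By Theorem~\ref{t:main}, $(\G;V_L)$ is therefore controllable if and only if
the chosen assignment makes $\varphi$ unsatisfiable.
\end{IEEEproof}

\section{Conclusion}\label{s:conclusion}

We have characterized the leader sets from which a consensus network is
controllable for all positive edge weights. They are the sign forcing sets, or
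equivalently the sets that meet the support of every signed fort. The
characterization covers directed, undirected and signed networks. Its necessity
follows from an explicit construction of weights with an uncontrollable mode.
The condition is coNP-complete in general, but can be checked in cubic time for
any fixed number of leaders.

Some related questions remain open. Theorems~\ref{t:approx} and \ref{t:select}
are proved for directed networks only, and we do not know whether they extend
to undirected ones. Also, Lemma~\ref{l:sound} gives
$\gamma(\G,V_L)=\gamma(\G,\D(V_L))\ge|\D(V_L)|$, but we have not determined
$\gamma(\G,V_L)$ when it is smaller than $n$. It would be useful to know
whether this number can be computed efficiently when there are few leaders.

\appendix[Proof of Lemma~\ref{l:gadget}]

\begin{IEEEproof}
Let $H_1,\dots,H_d$ be the sets in $\mathcal H$. Order the elements of their
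union cyclically, and write $u'$ for the successor of $u$. For each element
$u$, the part $Y$ contains vertices $u_0,u_1,\dots,u_{2d+2}$. The part $X$
contains three kinds of vertices:
\begin{enumerate}
\item[(i)] for each $u$ and each $k=0,\dots,2d+1$, a vertex adjacent to $u_k$
and $u_{k+1}$;
\item[(ii)] for each $u$, a vertex adjacent to $u_0$, $u_1$ and $u'_2$;
\item[(iii)] for each $k=1,\dots,d$, a vertex adjacent to $u_{2k+2}$ for all
$u\in H_k$.
\end{enumerate}
Each vertex of $Y$ has at most two neighbors of the first kind and at most one
other neighbor. So the graph has maximum degree three, and it is clearly
connected.

Let $\tau$ be a signing with support in $Y$. The vertices of the first kind are
all neutral if and only if there are numbers $\chi(u)\in\{-1,0,1\}$ such that
$\tau(u_k)=(-1)^k\chi(u)$ for all $u$ and $k$. Assume that this holds.

The vertex of the second kind that belongs to $u$ is neutral whenever
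$\chi(u)\ne0$. If $\chi(u)=0$, it is neutral only if $\chi(u')=0$. Hence the
vertices of the second kind are all neutral if and only if $\chi$ vanishes
everywhere or nowhere. If $\chi$ vanishes nowhere, the vertices of the third
kind are all neutral if and only if every set $H_k$ contains both signs.

Thus the nonzero signings with support in $Y$ that make every vertex of $X$
neutral correspond exactly to the two-colorings of $\mathcal H$, and each of
them has support $Y$. Both statements follow.
\end{IEEEproof}

\end{document}
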